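\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb{Z}}

\title{Plane and cylindric partitions with bounded size of parts\\ and Macdonald weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamioka's product formula for plane partitions with bounded size of parts is lifted to the two parameters $(q,t)$ of Macdonald polynomials, for arbitrary shapes and with a separate bound on each column. The result implies the $(q,t)$-hook product formula for reverse plane partitions. A bounded form of Borodin's formula for cylindric partitions, with all trace variables free, and an elliptic extension are derived as well. A converse is also proved: among weights of Kamioka's form, the two families treated here are the only ones whose sum factors.
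\end{abstract}

\section{Introduction}

A plane partition is an array $\pi=(\pi_{i,j})$ of nonnegative integers which decrease weakly along rows and columns. Let $\mathcal P(r,c,n)$ be the set of those with $r$ rows, $c$ columns and parts at most $n$. MacMahon \cite{MacMahon} expresses their norm generating function as a product. For $n=\infty$ Stanley \cite{Stanley} and Gansner \cite{Gansner} refine it to the \emph{trace generating function}
\begin{equation}\label{eq:Gansner}
\sum_{\pi\in\mathcal P(r,c,\infty)}z^\pi=\prod_{i=1}^r\prod_{j=1}^c\frac1{1-h_{i,j}},
\qquad z^\pi=\prod_{i,j}z_{j-i}^{\pi_{i,j}},\quad h_{i,j}=z_{1-i}\cdots z_{j-1}.
\end{equation}
Kamioka \cite[Theorem 17]{K1} unifies the two results. He finds an explicit product $\omega(\pi)$, tending to $1$ as $n\to\infty$, for which
\begin{equation}\label{eq:Kamioka}
\sum_{\pi\in\mathcal P(r,c,n)}z^\pi\omega(\pi)=\prod_{i=1}^r\prod_{j=1}^c\frac{1-h_{i,j+n}}{1-h_{i,j}}.
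\end{equation}
He later extends \eqref{eq:Kamioka} to reverse plane partitions of arbitrary shape by means of the discrete Toda molecule \cite{K2}.

The unbounded formula \eqref{eq:Gansner} has two further generalizations. Vuleti\'c \cite{Vuletic} attaches to $\pi$ a weight $W(\pi)$ coming from Macdonald polynomials, and Adachi and Okada prove for every shape that
\begin{equation}\label{eq:Okada}
\sum_\pi W(\pi)z^\pi=\prod_{(i,j)}\frac{(th_{i,j};q)_\infty}{(h_{i,j};q)_\infty},
\end{equation}
see \cite[Theorem 1.2(a)]{Okada}. Here $(x;q)_n=\prod_{0\le k<n}(1-xq^k)$, and $W=1$ when $q=t$. Borodin \cite{Borodin} extends \eqref{eq:Gansner} to cylindric partitions, and Langer \cite{Langer} combines the two extensions. (With bounded parts and no weight, cylindric partitions are counted by a sum of determinants \cite{GK}.)

One is led to ask: \emph{Does the bounded formula \eqref{eq:Kamioka} admit the same generalizations?} We prove that it does.

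Theorem \ref{thm:plane} is a $(q,t)$-formula for every shape, with a bound $n_j$ on the $j$-th column. It contains \eqref{eq:Kamioka} with all its variables. Another of its cases reads
\begin{equation}\label{eq:qt}
\sum_{\pi:\ \pi_{i,j}\le n_j}W(\pi)z^\pi\omega(\pi)=\prod_{(i,j)}\frac{(th_{i,j};q)_{n_j}}{(h_{i,j};q)_{n_j}},
\end{equation}
where $h_{i,j}=Aq^{-n_j}t^{j-1}/v_i$ with free $A$ and $v_i$. This case implies \eqref{eq:Okada} in full. Theorem \ref{thm:cyl} is the cylindric counterpart. At $q=t$ it says that Borodin's product, cut off after the first $n$ cells of each row, is a weighted trace generating function of cylindric partitions with parts at most $n$. Theorem \ref{thm:ell} is an elliptic extension of \eqref{eq:qt}. It includes the elliptic MacMahon identity of Borodin, Gorin and Rains \cite{BGR}.

For $q\ne t$ one would like to keep one free variable for each column, as in \eqref{eq:Kamioka}. Theorem \ref{thm:converse} shows that this is impossible when the row variables enter through linear factors as they do in \cite{K1}, however the rest of the weight is chosen. We make no claim about weights of other forms.

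Our tools come from earlier work. The transfer matrices below are variants of Macdonald's difference operators \cite{Macdonald}, and they underlie the tableau formulae for factorial Schur functions and interpolation Macdonald polynomials. Our admissible grids occur in Okounkov's classification of perfect grids \cite{Okounkov}, which is the model for Theorem \ref{thm:converse}. The elliptic operator and its commutation relation (Lemma \ref{lem:theta}) are due to Rains \cite{Rains}. For a rectangle with equal bounds, our planar formulae are close to his branching and summation formulae. Removing one corner of the shape at a time follows \cite{K2,Okada}, permuting the variables of a symmetric tiling sum is used in \cite{MPP}, and going around the cylinder is Borodin's idea.

Section \ref{sec:T} introduces the transfer matrices, and Section \ref{sec:LP} relates them to plane partitions through lattice paths. The three formulae are derived in Sections \ref{sec:I}--\ref{sec:III} and the converse in Section \ref{sec:conv}. Appendix \ref{sec:app} contains a proof of Lemma \ref{lem:theta}.

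\section{Transfer matrices}\label{sec:T}

We fix $n\ge1$ and real numbers $0<q,t<1$. Other parameters are complex, and are taken generic whenever we divide by an expression in them. Put
\[
s_{k,j}=q^{-k}t^j,\qquad
\gamma(s)=\frac{(1-qs)(1-ts/q)}{(1-s)(1-ts)}=1+\frac{(1-q)(1-t/q)s}{(1-s)(1-ts)}.
\]
Note that $\gamma(1/s)=\gamma(s/t)$. A \emph{grid} is an array of numbers $y_{k,j}$, $1\le k\le n$, $j\in\Z$. We call it \emph{admissible} in either of the following cases:
\begin{itemize}
\item[(S)] $q=t$, and $y_{k,j}=y_{j-k}$ for an arbitrary sequence $(y_m)$;
\item[(M)] $y_{k,j}=As_{k,j}+B+C/s_{k,j}$ for some constants $A,B,C$.
\end{itemize}

A \emph{state} is a weakly decreasing vector $J=(j_1,\dots,j_n)\in\Z^n$. We write $|J|=\sum_kj_k$ and $s_k=s_{k,j_k}$. For states $J$ and $J'=J+\epsilon$ with $\epsilon\in\{0,1\}^n$ let
\begin{equation}\label{eq:T}
T(x)_{J,J'}=\Psi_{J,J'}\prod_{k:\,\epsilon_k=0}(x-y_{k,j_k}),\qquad
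\Psi_{J,J'}=\prod_{k<l}\frac{q^{\epsilon_k}s_k-q^{\epsilon_l}s_l}{s_k-s_l}.
\end{equation}
All other entries of $T(x)$ are zero. For $k<l$ we have $0<s_k/s_l\le q$, with equality only if $l=k+1$ and $j_k=j_l$. Hence the numbers $\Psi_{J,J'}$ are positive and bounded.

Let $J,J''$ be states with $J''-J\in\{0,1,2\}^n$, and let $M=\{k:j''_k=j_k+1\}$. An intermediate state $J'$ is determined by the set $I\subseteq M$ of the indices in $M$ which move in the first step. Consider the contribution of a pair $\{k,l\}$ with $k\in M$ to $\Psi_{J,J'}\Psi_{J',J''}$. If $l\notin M$, it is $(qs_k-s_l)/(s_k-s_l)$ or $q(s_k-qs_l)/(s_k-s_l)$ according as $l$ never moves or moves twice, whatever $I$ is. If $l\in M$, it is $q$ when both or neither of $k,l$ lie in $I$, and $q\gamma(s_k/s_l)$ when only $k$ does. Therefore
\begin{multline}\label{eq:two}
(T(x)T(x'))_{J,J''}=\Gamma_{J,J''}\prod_{k:\,j''_k=j_k}(x-y_{k,j_k})(x'-y_{k,j_k})\\
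\times\sum_I\prod_{k\in I}(x'-y_{k,j_k+1})\prod_{l\in M\setminus I}(x-y_{l,j_l})
\prod_{k\in I,\ l\in M\setminus I}\gamma(s_k/s_l).
\end{multline}
The sum is over those $I$ for which $J'$ is a state. These include $I=\emptyset$, so the constant $\Gamma_{J,J''}$ is positive.

To see that \eqref{eq:two} is symmetric in $x,x'$ we use an identity of theta functions. For $|p|<1$ let
\[
[x]=(e^{x/2}-e^{-x/2})\prod_{m\ge1}(1-p^me^x)(1-p^me^{-x}),\qquad [a\pm x]=[a+x][a-x].
\]

\begin{lem}[cf.~\cite{Rains}]\label{lem:theta}
Let
\[
F(\xi)=\frac{[\xi-\rho\pm x][\xi+\rho+\eta\pm x']}{[2\xi][2\xi+\eta]},\qquad
g(w)=\frac{[w+\kappa][w+\eta-\kappa]}{[w][w+\eta]}.
\]
For every $m\ge0$ the following sum is symmetric in $x$ and $x'$:
\begin{equation}\label{eq:theta}
\sum_{\sigma\in\{\pm1\}^m}\prod_{k=1}^mF(\sigma_k\xi_k)\prod_{k<l}g(\sigma_k\xi_k+\sigma_l\xi_l).
\end{equation}
\end{lem}

\begin{prop}\label{prop:comm}
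If the grid is admissible then $T(x)T(x')=T(x')T(x)$.
\end{prop}

\begin{proof}
In case (S) we have $\gamma=1$. Apart from $\Gamma_{J,J''}$, \eqref{eq:two} then counts non-intersecting two-step walks from $j_k-k$ to $j''_k-k$, where staying at $m$ has weight $x-y_m$ in the first step and $x'-y_m$ in the second. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV} this is a determinant of one-walk sums. Each of these is $0$, $1$, $x+x'-y_m-y_{m+1}$ or $(x-y_m)(x'-y_m)$, and so is symmetric.

In case (M) we may assume by continuity that $q,t$ are multiplicatively independent and that $AC\ne0$. The sum in \eqref{eq:two} can then be taken over all $I\subseteq M$, because each added term contains $\gamma(1/q)=0$. A common affine change of $x,x',y$ reduces the grid to $y_{k,j}=as_{k,j}+1/(as_{k,j})$. Apply Lemma \ref{lem:theta} with index set $M$ and
\[
p=0,\qquad e^\kappa=q,\qquad e^\eta=t,\qquad \xi_k=Y_k-\rho,\qquad e^{Y_k}=as_k .
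\]
Then $g(\xi_k-\xi_l)=\gamma(s_k/s_l)$. As $\rho\to-\infty$ we have $g(\pm(\xi_k+\xi_l))\to1$ and
\[
F(\xi_k)\to e^{-Y_k-\eta/2}[Y_k+\eta\pm x'],\qquad
F(-\xi_k)\to e^{-Y_k-\eta/2}[Y_k\pm x].
\]
Since $[Y\pm x]=2\cosh Y-2\cosh x$, the limit of \eqref{eq:theta} is a nonzero constant times the sum in \eqref{eq:two}, evaluated at $2\cosh x$ and $2\cosh x'$.
\end{proof}

\section{Lattice path combinatorics}\label{sec:LP}

Let $r,c\ge1$. We treat two settings together.

\emph{Planar case.} Let $c\ge\mu_1\ge\dots\ge\mu_r\ge0$ and $n=n_1\ge\dots\ge n_c\ge1$. The \emph{shape} is $S_\mu=\{(i,j):1\le i\le r,\ \mu_i<j\le c\}$. Let $\mathcal P_\mu$ be the set of integer arrays on $S_\mu$ which decrease weakly along rows and columns and satisfy $0\le\pi_{i,j}\le n_j$. Rotated by $180^\circ$, these are the reverse plane partitions of an arbitrary shape with bounds on the columns.

\emph{Cylindric case.} Let $(\mu_i)_{i\in\Z}$ be weakly decreasing integers with $\mu_{i-r}=\mu_i+c$, and let $n_j=n$ for all $j\in\Z$. The shape consists of all $(i,j)$ with $j>\mu_i$, and $S_\mu$ denotes its rows $1,\dots,r$. The arrays in $\mathcal P_\mu$ must in addition satisfy $\pi_{i-r,j+c}=\pi_{i,j}$ and have finitely many nonzero parts in $S_\mu$. Any change made to a cell is also made to its translates.

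In both cases we use Okada's weight \cite{Okada}. With $f_m(a)=(t^{m+1};q)_a/(qt^m;q)_a$, and with parts beyond the rectangle read as $0$ in the planar case, it is
\begin{equation}\label{eq:W}
W(\pi)=\prod_{(i,j)\in S_\mu}\prod_{m\ge0}
\frac{f_m(\pi_{i,j}-\pi_{i+m,j+m+1})\,f_m(\pi_{i,j}-\pi_{i+m+1,j+m})}
{f_m(\pi_{i,j}-\pi_{i+m,j+m})\,f_m(\pi_{i,j}-\pi_{i+m+1,j+m+1})}.
\end{equation}

We use matrix coordinates, the lattice point $(i,j)$ being the southeast corner of the cell $(i,j)$. Paths take north and east steps. The \emph{time} of the point $(i,j)$, and of a step leaving it, is $j-i$. Let $\mu'_j=\max\{i:\mu_i\ge j\}$, or $0$ if there is no such $i$. The northwest border of the shape is a path. Its north step in row $i$ has time $\mu_i-i$, and its east step in column $j$ has time $\tau_j=j-1-\mu'_j$.

Fix a grid and \emph{row variables} $v_i$. Define the \emph{column variables} $u_j$ and the \emph{trace variables} $z_\ell$ by
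\begin{equation}\label{eq:vars}
u_j=y_{n_j,j-1},\qquad x_{\mu_i-i}=v_i,\qquad x_{\tau_j}=u_j,\qquad z_\ell=x_\ell/x_{\ell-1}.
\end{equation}
Then $h_{i,j}=u_j/v_i$ is the product of the $z_\ell$ over the hook which extends west and north from $(i,j)$. In the cylindric case we always assume that
\begin{equation}\label{eq:Q}
y_{k,j+c}=Qy_{k,j},\qquad v_{i-r}=Qv_i,\qquad 0<|Q|<1,
\end{equation}
so that $z_{\ell+r+c}=z_\ell$ and $z_1\cdots z_{r+c}=Q$. Let
\[
E_\ell(k,j)=\Bigl(1-\frac{y_{k,j}}{x_\ell}\Bigr)\chi_\ell(k,j),\qquad
\chi_{\mu_i-i}(k,j)=1,\qquad
\chi_{\tau_m}(k,j)=\frac{1-q^{n_m-k+1}t^{j-m}}{1-q^{n_m-k}t^{j-m+1}}.
\]
The weights in our formulae are
\begin{equation}\label{eq:omega}
z^\pi=\prod_{(i,j)\in S_\mu}z_{j-i}^{\pi_{i,j}},\qquad
\omega(\pi)=\prod_{(i,j)\in S_\mu}\prod_{k=1}^{\pi_{i,j}}\frac{E_{j-i}(k,j)}{E_{j-i-1}(k,j-1)}.
\end{equation}
Here $\chi_{\tau_m}(k,j)$ is only evaluated at $j\ge m$ and $k\le n_m$, where it is positive.

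We encode $\pi\in\mathcal P_\mu$ by paths $P_1,\dots,P_n$. For each $j$ with $n_j\ge k$, the path $P_k$ has an east step in column $j$ on the horizontal line $\mu'_j+\#\{i>\mu'_j:\pi_{i,j}\ge k\}$. It has no other east steps. In the planar case it starts at $(r,0)$ and has $r+c$ steps. Let $j_k(\ell)$ be the second coordinate of $P_k$ at time $\ell$, and let $J(\ell)=(j_k(\ell))_k$.

The path $P_k$ crosses each column no later than $P_{k+1}$, and $P_{n_j}$ crosses column $j$ no later than the border. Conversely, these properties make the paths the level lines of a unique $\pi\in\mathcal P_\mu$. Thus $\mathcal P_\mu$ is in bijection with the set $\mathcal{LP}_\mu$ of sequences of states, with increments in $\{0,1\}^n$, such that
\begin{itemize}
\item[(i)] $j_k(-r)=0$ and $j_k(c)=\#\{j:n_j\ge k\}$ in the planar case, and $j_k(\ell+r+c)=j_k(\ell)+c$ in the cylindric case;
\item[(ii)] $j_{n_j}(\tau_j+1)\ge j$ for every column $j$.
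\end{itemize}
In the two cases respectively we put
\[
\wt_\mu(\pi)=\prod_{\ell=-r}^{c-1}T(x_\ell)_{J(\ell),J(\ell+1)},\qquad
\wt_\mu(\pi)=Q^{|J(m)|-nm}\prod_{\ell=m}^{m+r+c-1}T(x_\ell)_{J(\ell),J(\ell+1)}.
\]
The second expression does not depend on $m$, since by \eqref{eq:Q} the factor at time $m+r+c$ is $Q^{n-|J(m+1)|+|J(m)|}$ times that at time $m$. Let $Z_\mu=\sum_\pi\wt_\mu(\pi)$. On the cylinder this sum converges absolutely. Indeed the entries of $J(m)$ are bounded below, each $J(m)$ belongs to at most $2^{n(r+c)}$ sequences, and the factors $T$ are bounded.

\begin{lem}\label{lem:corner}
Let the grid be admissible, and let $\nu$ be obtained from $\mu$ by adding one cell. Then $Z_\nu=Z_\mu$, both being formed with the same grid, bounds and row variables.
\end{lem}

\begin{proof}
Let $(i,j)$ be the cell and $\ell=j-i$. Passing from $\mu$ to $\nu$ changes $(x_{\ell-1},x_\ell)$ from $(v_i,u_j)$ to $(u_j,v_i)$, and $\tau_j$ from $\ell$ to $\ell-1$. On the cylinder take $m=\ell-1$.

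Condition (ii) for $\mu$ does not involve $J(\ell)$. Summing over $J(\ell)$ first and using Proposition \ref{prop:comm}, we may therefore exchange $x_{\ell-1}$ and $x_\ell$ in $Z_\mu$. Now $\mathcal{LP}_\nu$ consists of the sequences in $\mathcal{LP}_\mu$ with $j_{n_j}(\ell)\ge j$. Every sequence in $\mathcal{LP}_\mu$ has $j_{n_j}(\ell-1)\ge j-1$. This follows from (ii) for column $j-1$ and $n_{j-1}\ge n_j$, or from (i) for the first column of a planar shape. A sequence outside $\mathcal{LP}_\nu$ hence has $j_{n_j}(\ell-1)=j_{n_j}(\ell)=j-1$. After the exchange its weight contains $u_j-y_{n_j,j-1}=0$.
\end{proof}

The next lemma identifies the interaction $\Psi$ of the paths with Okada's weight. Write $\Psi(\pi)$ for the product of the $r+c$ factors $\Psi$ in $\wt_\mu(\pi)$, and $0$ for the zero array.

\begin{lem}\label{lem:weight}
For $\pi\in\mathcal P_\mu$,
\begin{equation}\label{eq:Psi}
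\frac{\Psi(\pi)}{\Psi(0)}=W(\pi)\prod_{(i,j)\in S_\mu}\prod_{k=1}^{\pi_{i,j}}
\frac{\chi_{j-i}(k,j)}{\chi_{j-i-1}(k,j-1)},
\end{equation}
and $\wt_\mu(\pi)/\wt_\mu(0)=W(\pi)z^\pi\omega(\pi)$.
\end{lem}

\begin{proof}
We build $\pi$ from $0$ one cube at a time. Suppose that $\pi_{i,j}$ is raised from $k-1$ to $k$, and let $\ell=j-i$. On the cylinder let the period start at time $\ell-1$. The steps of $P_k$ at times $\ell-1,\ell$ change from north--east to east--north. The linear factors in \eqref{eq:T} are multiplied by $(x_\ell-y_{k,j})/(x_{\ell-1}-y_{k,j-1})$, so it suffices to prove \eqref{eq:Psi}. By continuity we may take $q,t$ multiplicatively independent.

Give the value $\infty$ to the cells northwest of the border. For $m\in\Z$ put
\begin{gather*}
a_m=\pi_{i+m,j+m},\qquad a_m^+=\pi_{i+m-1,j+m},\qquad a_m^-=\pi_{i+m+1,j+m},\\
\phi_m(a)=\frac{1-q^{a-k}t^{1-m}}{1-q^{a-k+1}t^{-m}},\qquad \phi_m(\infty)=1,\\
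R=\frac{t/q}{\phi_0(a_0^+)\phi_1(a_0^-)}\prod_{m\ne0}
\frac{\phi_m(a_m)}{\phi_m(a_m^+)}\cdot\frac{\phi_{m+1}(a_m)}{\phi_{m+1}(a_m^-)}.
\end{gather*}
Almost all of these fractions equal $1$. The function $\phi_0$ will be evaluated only at $a\ge k$ and $\phi_1$ only at $a<k$, so no zero or pole occurs.

We first show that $W$ is multiplied by $R$. For $m\ge0$,
\[
\frac{f_m(k-a)}{f_m(k-1-a)}=\frac{t/q}{\phi_{m+1}(a)}\quad(a<k),\qquad
\frac{f_m(a-k)}{f_m(a-k+1)}=\frac1{\phi_{-m}(a)}\quad(a\ge k).
\]
By the first relation, the factors of \eqref{eq:W} indexed by $(i,j)$ contribute $(t/q)/\phi_1(a_0^-)$ and the terms $m>0$ of $R$. By the second, the factors indexed by cells northwest of $(i,j)$ contribute $1/\phi_0(a_0^+)$ and the terms $m<0$.

Next consider $\Psi$. In \eqref{eq:two}, with $J=J(\ell-1)$, the index $k$ joins $I$. This gives a factor $\gamma(s_k/s_l)$ for each other $l\in M\setminus I$, and $\gamma(s_l/s_k)^{-1}$ for each $l\in I$. Using $\gamma(1/s)=\gamma(s/t)$ we restate this as follows. An east step of $P_l$, $l\ne k$, in column $j+m$ contributes
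\begin{align*}
\gamma(q^{l-k}t^{-m})&=\phi_m(l-1)/\phi_m(l)&&\text{if its time is }\ell,\\
\gamma(q^{l-k}t^{-m-1})^{-1}&=\phi_{m+1}(l)/\phi_{m+1}(l-1)&&\text{if its time is }\ell-1.
\end{align*}
If $P_l$ steps east at both times the two contributions cancel, as they should.

The first kind of step occurs for $a_m<l\le a_m^+$ and the second for $a_m^-<l\le a_m$, in both cases subject to $l\le n_{j+m}$. Ignore this last restriction for a moment. The products over $l$ then telescope to $R$, where for $m=0$ we use $\phi_0(k)\phi_1(k-1)=t/q$. The restriction matters only for steps on the border, that is, when $\tau_{j+m}$ equals $\ell$ or $\ell-1$. It then replaces the upper limit $\infty$ by $n_{j+m}$. The resulting extra factors are
\[
1/\phi_m(n_{j+m})=\chi_\ell(k,j)\qquad\text{and}\qquad
\phi_{m+1}(n_{j+m})=1/\chi_{\ell-1}(k,j-1)
\]
respectively. Both sides of \eqref{eq:Psi} thus change by the same factor.
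\end{proof}

\section{Nice formula for plane partitions with bounded size of parts}\label{sec:I}

\begin{thm}\label{thm:plane}
For every planar shape, all bounds $n_1\ge\dots\ge n_c\ge1$ and every admissible grid,
\begin{equation}\label{eq:plane}
\sum_{\pi\in\mathcal P_\mu}W(\pi)z^\pi\omega(\pi)
=\prod_{(i,j)\in S_\mu}\prod_{k=1}^{n_j}\frac{v_i-y_{k,j}}{v_i-y_{k,j-1}},
\end{equation}
where the weights are given by \eqref{eq:W}, \eqref{eq:vars} and \eqref{eq:omega}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:weight} the sum is $Z_\mu/\wt_\mu(0)$. Add the cells of $S_\mu$ to $\mu$ one by one. Lemma \ref{lem:corner} gives $Z_\mu=Z_{(c^r)}=\wt_{(c^r)}(0)$, since the last shape is empty. It remains to see how $\wt(0)$ changes when a cell $(i,j)$ is added. Only the steps at times $j-i-1$ and $j-i$ are affected. In \eqref{eq:two} we have $M=\{1,\dots,n_j\}$, with $j_k=j-1$ for $k\in M$. The term $I=\emptyset$ at $(x,x')=(v_i,u_j)$ is replaced by the term $I=M$ at $(u_j,v_i)$. The ratio of the two is the factor of $(i,j)$ in \eqref{eq:plane}.
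\end{proof}

To recover Kamioka's theorem, take $q=t$, $\mu=0$, $n_j=n$ and, in the variables of \cite{K1},
\[
y_{k,j}=aq_1q_2\cdots q_{n-k+j},\qquad v_i=(p_1\cdots p_{i-1})^{-1}.
\]
Then $W=\chi=1$, $z_0=a$, $z_j=q_j$ and $z_{-i}=p_i$. If row $i$ has $\lambda$ parts at least $k$, the corresponding factors of $\omega$ telescope to $E_{\lambda-i}(k,\lambda)/E_{-i}(k,0)$. This is the weight of \cite[Theorem 17]{K1}, and \eqref{eq:plane} becomes \eqref{eq:Kamioka}. For $q=t$ and equal bounds, general shapes are already treated in \cite{K2}.

For arbitrary $q,t$ the grid $y_{k,j}=Aq^{-k}t^j$ gives \eqref{eq:qt}, with
\[
u_j=Aq^{-n_j}t^{j-1},\qquad
E_{\mu_i-i}(k,j)=1-Aq^{-k}t^j/v_i,\qquad
E_{\tau_m}(k,j)=1-q^{n_m-k+1}t^{j-m}.
\]
Although the $u_j$ are specialized here, \eqref{eq:qt} implies \eqref{eq:Okada} with all trace variables free. Let $\mathsf{tr}_\ell$ be the sum of the parts on the diagonal $j-i=\ell$. Then $z^\pi=\prod_\ell x_\ell^{\mathsf{tr}_\ell-\mathsf{tr}_{\ell+1}}$ is a monomial in the $u_j$ and the $1/v_i$, and its degree in the latter is at least $\max_\ell\mathsf{tr}_\ell$. So only finitely many $\pi$ contribute to each coefficient of \eqref{eq:qt} as a power series in the $1/v_i$. Put $n_j=m_j+s$ and $A=q^s$, and let $s\to\infty$. Then $\omega\to1$, and we obtain \eqref{eq:Okada} at $u_j=q^{-m_j}t^{j-1}$ for all $m_1\ge\dots\ge m_c$. These points are Zariski dense, and the coefficients of both sides of \eqref{eq:Okada} are polynomials in the $u_j$.

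\section{Nice formula for cylindric partitions with bounded size of parts}\label{sec:II}

\begin{thm}\label{thm:cyl}
For every cylindric shape, and every admissible grid and row variables satisfying \eqref{eq:Q},
\begin{equation}\label{eq:cyl}
\sum_{\pi\in\mathcal P_\mu}W(\pi)z^\pi\omega(\pi)
=\frac1{(Q;Q)_n}\prod_{i=1}^r\prod_{k=1}^n\frac1{1-y_{k,\mu_i}/v_i}.
\end{equation}
\end{thm}

\begin{proof}
Let $Z_\mu(\varepsilon)$ be the sum $Z_\mu$ for the admissible grid $\varepsilon y$. The column variables become $\varepsilon u_j$, and the $v_i$ are kept fixed. The paths have $rn$ north steps per period. So $Z_\mu(\varepsilon)$ is an everywhere convergent sum of polynomials of degree at most $rn$, and is itself a polynomial.

Let $\nu_i=\mu_i+c$. We reach $\nu$ from $\mu$ by adding $rc$ cells, so $Z_\nu(\varepsilon)=Z_\mu(\varepsilon)$ by Lemma \ref{lem:corner}. On the other hand, translation by $c$ columns to the east is a bijection from $\mathcal{LP}_\mu$ to $\mathcal{LP}_\nu$. It preserves $\Psi$ and the row variables, and also $|J(m)|-nm$ when $m$ is increased by $c$. It multiplies every $u_j$ and $y_{k,j}$ in the weight by $Q$. Hence $Z_\nu(\varepsilon)=Z_\mu(Q\varepsilon)$. The polynomial $Z_\mu(\varepsilon)$ is thus invariant under $\varepsilon\mapsto Q\varepsilon$, and so it is constant.

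We evaluate it at $\varepsilon=0$. A north step at a time $\tau_j$ now has weight zero. Since each path has exactly $c$ east steps per period, only translates of the border survive. They are the translates by $(d_k,d_k)$ with $d_1\ge\dots\ge d_n\ge0$. For them each factor $\Psi$ is $1$ or $q^{n(n-1)/2}$, independently of $d$. Taking $m=\mu_r-r$ we get, with one and the same constant $K\ne0$,
\[
Z_\mu=K\prod_{i=1}^rv_i^n\sum_dQ^{d_1+\dots+d_n}=\frac{K\prod_iv_i^n}{(Q;Q)_n},\qquad
\wt_\mu(0)=K\prod_{i=1}^r\prod_{k=1}^n(v_i-y_{k,\mu_i}).
\]
Lemma \ref{lem:weight} completes the proof.
\end{proof}

For $q=t$ no trace variable is specialized. Given any $z_\ell$ of period $r+c$ with $0<|z_1\cdots z_{r+c}|<1$, choose $x_\ell$ with $x_\ell/x_{\ell-1}=z_\ell$, read off $u_j$ and $v_i$, and set $y_{k,j}=u_{j+n-k+1}$. This grid is of type (S) and satisfies \eqref{eq:vars} and \eqref{eq:Q}. Theorem \ref{thm:cyl} becomes
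\[
\sum_{\pi\in\mathcal P_\mu}z^\pi\prod_{(i,j)\in S_\mu}\prod_{k=1}^{\pi_{i,j}}
\frac{1-u_{j+n-k+1}/x_{j-i}}{1-u_{j+n-k}/x_{j-i-1}}
=\frac1{(Q;Q)_n}\prod_{i=1}^r\prod_{j=\mu_i+1}^{\mu_i+n}\frac1{1-h_{i,j}}.
\]
The ratios $u/x$ on the left are monomials in the $z_\ell$ of degree greater than $n-k$. The limit $n\to\infty$ of formal power series is therefore Borodin's formula.

For arbitrary $q,t$ the grid $y_{k,j}=Aq^{-k}t^j$ satisfies \eqref{eq:Q} with $Q=t^c$. The right-hand side of \eqref{eq:cyl} is then the reciprocal of $(t^c;t^c)_n\prod_{i=1}^r(h_{i,\mu_i+1};q)_n$. This is a bounded form of a specialization of Langer's identity. We do not recover that identity in full.

\section{Nice formula with elliptic weights}\label{sec:III}

We return to the planar case. Let $0<|p|<1$, and let $a,b,\kappa,\eta,v_1,\dots,v_r$ be generic. For states $J$ and $J'=J+\epsilon$ with $\epsilon\in\{0,1\}^n$ put
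\begin{gather*}
\rho_\ell=\tfrac12(a-b+\ell\eta),\qquad \xi_k=a-k\kappa+j_k\eta-\rho_\ell,\qquad \sigma_k=2\epsilon_k-1,\\
T_\ell(x)_{J,J'}=\prod_{k=1}^n\frac{[\sigma_k\xi_k-\rho_\ell\pm x]}{[2\sigma_k\xi_k]}
\prod_{k<l}\frac{[\sigma_k\xi_k+\sigma_l\xi_l+\kappa]}{[\sigma_k\xi_k+\sigma_l\xi_l]}.
\end{gather*}
Let $u_j=a-n_j\kappa+(j-1)\eta$, and again $x_{\tau_j}=u_j$ and $x_{\mu_i-i}=v_i$. Define
\[
\wt^{\mathrm{ell}}_\mu(\pi)=\prod_{\ell=-r}^{c-1}T_\ell(x_\ell)_{J(\ell),J(\ell+1)}.
\]
We write $[x]_m=\prod_{s=0}^{m-1}[x+s\kappa]$ and $[x\pm v]_m=[x+v]_m[x-v]_m$.

\begin{thm}\label{thm:ell}
For every planar shape and all bounds $n_1\ge\dots\ge n_c\ge1$,
\[
\sum_{\pi\in\mathcal P_\mu}\frac{\wt^{\mathrm{ell}}_\mu(\pi)}{\wt^{\mathrm{ell}}_\mu(0)}
=\prod_{(i,j)\in S_\mu}H_{n_j}(u_j,v_i,b-n_j\kappa+i\eta),
\]
where
\[
H_m(u,v,\zeta)=\frac{[u+\eta\pm v]_m\,[\zeta-u]_m\,[u+\zeta+(m-1)\kappa]_m}
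{[u\pm v]_m\,[\zeta-u-\eta]_m\,[u+\zeta+\eta+(m-1)\kappa]_m}.
\]
\end{thm}

\begin{proof}
One step increases $\rho$ by $\eta/2$ and $\xi_k$ by $\sigma_k\eta/2$. Consider $(T_{\ell-1}(x)T_\ell(x'))_{J,J''}$, with $M$ as before and with $\rho,\xi,\sigma$ referring to the first step. An index $k\in M$ contributes $-F(\sigma_k\xi_k)$, and a pair in $M$ contributes $g(\sigma_k\xi_k+\sigma_l\xi_l)$. An index $l\notin M$ has a prescribed sign and contributes a constant times $[\sigma_l\xi_l-\rho\pm x][\sigma_l\xi_l-\rho\pm x']$. A pair $k\in M$, $l\notin M$ contributes $[\sigma_l\xi_l+\kappa\pm\xi_k]/[\sigma_l\xi_l\pm\xi_k]$, which does not depend on $\sigma_k$. Signs for which the intermediate vector is not a state give a factor $[\xi_{k+1}-\xi_k+\kappa]=0$, so we may sum over all signs on $M$. Lemma \ref{lem:theta} now shows that $T_{\ell-1}(x)T_\ell(x')$ is symmetric in $x,x'$.

Moreover $T_\ell(u_j)_{J,J'}=0$ if $j_{n_j}=j'_{n_j}=j-1$. These are the two properties used in Lemma \ref{lem:corner}. As in Theorem \ref{thm:plane}, the sum is therefore the product over the cells $(i,j)$ of the ratios by which $\wt^{\mathrm{ell}}(0)$ changes.

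Put $m=n_j$, $u=u_j$, $v=v_i$, $\zeta=b-m\kappa+i\eta$ and $D=u+\zeta$. At time $j-i-1$ the path $P_{m-s}$, $0\le s<m$, has $\xi+\rho=u+s\kappa$ and $\xi-\rho=\zeta+s\kappa$. The ratio for $(i,j)$ is thus
\[
\prod_{s=0}^{m-1}\left\{
\frac{[\zeta+s\kappa\pm u][u+\eta+s\kappa\pm v][D+2s\kappa-\eta]}
{[\zeta+s\kappa-\eta\pm u][u+s\kappa\pm v][D+2s\kappa+\eta]}
\prod_{s'=0}^{s-1}\frac{g(D+(s+s')\kappa)}{g(-D-(s+s')\kappa)}\right\}.
\]
The inner product telescopes to
\[
\frac{[D+(2s-1)\kappa][D+2s\kappa]}{[D+(s-1)\kappa][D+s\kappa]}\cdot
\frac{[D+\eta+(s-1)\kappa]}{[D+\eta+(2s-1)\kappa]}\cdot
\frac{[D-\eta+s\kappa]}{[D-\eta+2s\kappa]}.
\]
The factors in braces which involve $u+\zeta$ hence combine to $\Theta_s(D)/\Theta_s(D+\eta)$, where $\Theta_s(D)=[D+(2s-1)\kappa][D+2s\kappa]/[D+(s-1)\kappa]$. Since $\prod_{s<m}\Theta_s(D)=[D+(m-1)\kappa]_m$, the ratio is $H_m(u,v,\zeta)$.
\end{proof}

When $\kappa=\eta$ the factors indexed by pairs $k<l$ telescope in time. If moreover $\mu=0$, $n_j=n$ and $v_i=u_1-i\eta$, the cube $(i,j,k)$ has weight $\prod_{s=1}^3[w_s-\eta]/[w_s+\eta]$. Here $w_1,w_2,w_3$ have sum zero and differ by constants from $(j+k-2i)\eta$, $(i+k-2j)\eta$, $(i+j-2k)\eta$. This case is \cite[Theorem 10.5]{BGR}.

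\section{Necessity of admissible grids}\label{sec:conv}

Let $\mu=0$ and $n_j=n$, so that $\mathcal P_\mu=\mathcal P(r,c,n)$, and let $v_1,\dots,v_r$ be indeterminates. Take an \emph{arbitrary} grid. Give a north step of $P_k$ on the vertical line $j$ at a negative time $-i$ the weight $v_i-y_{k,j}$, and let $X(\pi)$ be the product of these weights. Let $U(\pi)$ be an \emph{arbitrary} complex function of the parts $\pi_{i,j}$ with $i\le j$. Consider
\[
\mathcal Z=\sum_{\pi\in\mathcal P(r,c,n)}W(\pi)X(\pi)U(\pi).
\]
The sum in \eqref{eq:plane}, and in particular Kamioka's sum, has this form after multiplication by $X(0)=\prod_{i,k}(v_i-y_{k,0})$. We call $U$ \emph{nondegenerate} if, for every possible main diagonal of $\pi$, the terms with that diagonal have a nonzero sum. Every positive $U$ is nondegenerate.

\begin{thm}\label{thm:converse}
Let $n\ge2$ and $r>c\ge2$, and let $U$ be nondegenerate. Suppose that $\mathcal Z$ is the product of a polynomial $N(v_1)$ and a polynomial in $v_2,\dots,v_r$. Then the grid agrees with an admissible grid for $0\le j\le c$, and $N(x)$ is proportional to $\prod_k(x-y_{k,c})$.
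\end{thm}

\begin{proof}
Restrict $T(x)$ to the states with entries in $[0,c]$. The parts $\pi_{i,j}$ with $i\le j$ correspond to the states $J(\ell)$ with $\ell\ge0$, and the main diagonal corresponds to $J(0)$. We have $\chi_\ell=1$ for $\ell<0$. So \eqref{eq:Psi} gives
\[
\mathcal Z=\sum_JR_J\cdot(T(v_1)G)_J,\qquad R_J=(T(v_r)\cdots T(v_2))_{0,J},
\]
for a constant vector $G$. Nondegeneracy means that no entry of $G$ vanishes.

\emph{$G$ is an eigenvector.} Since $r-1\ge c$, every $J$ can be reached from $0$ in $r-1$ steps. The part of highest degree of $R_J$ has positive coefficients. Its lexicographically least monomial, reading $v_r$ first, arises when every path takes its east steps first. That monomial is $\prod_{s=1}^{r-1}v_{r+1-s}^{\#\{k:\,j_k<s\}}$, and it determines $J$. Hence the $R_J$ are linearly independent, and every $(T(x)G)_J$ is a constant multiple of $N(x)$. Taking $J=(c^n)$ shows that we may normalize $N(x)=\prod_k(x-y_{k,c})$. The coefficient of $x^n$ in $T(x)$ is the identity, so $T(x)G=N(x)G$. It follows that
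\begin{equation}\label{eq:kill}
(T(x)T(x')-T(x')T(x))\,G=0.
\end{equation}

\emph{Linear relations for the grid.} The entry \eqref{eq:two} has total degree at most $2n-|J''|+|J|$ in $x,x'$. Its part of that degree is the entry for the zero grid, which is symmetric by Proposition \ref{prop:comm}. The entry is also symmetric when $\#M\le1$. Thus only the entries with $M=\{k,l\}$ and $|J''|=|J|+2$ contribute to the part of degree $2n-3$ in \eqref{eq:kill}. With $j=j_k$ and $j'=j_l$, such an entry contributes $(x-x')(xx')^{n-2}\Gamma_{J,J''}G_{J''}$ times
\[
L(k,j;l,j')=(\gamma_{kl}-1)(y_{l,j'}-y_{k,j+1})+(\gamma_{lk}-1)(y_{k,j}-y_{l,j'+1}).
\]
Here $\gamma_{kl}=\gamma(s_k/s_l)$ if $I=\{k\}$ occurs in \eqref{eq:two}, and $\gamma_{kl}=0$ otherwise.

Let $k<n$. For $J=(c^{k-1},j^{n-k+1})$ with $0\le j<c$ the only possible pair is $\{k,k+1\}$. For $J=(c^{k-1},j^{n-k},0)$ with $0<j<c$ the only possible pairs are $\{k,k+1\}$ and $\{k,n\}$. We obtain in turn
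\begin{align}
L(k,j;k+1,j)&=0\qquad(0\le j<c),\label{eq:La}\\
L(k,j;n,0)&=0\qquad(0<j<c).\label{eq:Lb}
\end{align}

\emph{Solving the relations.} If $q=t$, then $\gamma_{k,k+1}=1$ and $\gamma_{k+1,k}=0$ in \eqref{eq:La}. It reads $y_{k,j}=y_{k+1,j+1}$, which is (S).

Let $q\ne t$. By the second formula for $\gamma$, each of \eqref{eq:La} and \eqref{eq:Lb} takes the form
\begin{equation}\label{eq:chord}
\frac{y_{l,j'}-y_{k,j+1}}{s_{l,j'}-s_{k,j+1}}=\frac{y_{k,j}-y_{l,j'+1}}{s_{k,j}-s_{l,j'+1}},
\end{equation}
with nonzero denominators. Grids of type (M) satisfy \eqref{eq:chord}, because $s_{l,j'}s_{k,j+1}=s_{k,j}s_{l,j'+1}$. The numbers $s_{n,0},s_{n,1},s_{n-1,0}$ are distinct. After subtracting a grid of type (M) we may therefore assume $y_{n,0}=y_{n,1}=y_{n-1,0}=0$, and we must show that $y=0$.

Take $k=n-1$. Relation \eqref{eq:La} at $j=0$, followed by \eqref{eq:Lb}, gives $y_{n-1,j}=0$ for all $j$. Then \eqref{eq:La} gives $y_{n,j}=0$ for all $j$. Now let $k\le n-2$ and suppose that all $y_{k+1,j}$ vanish. Relation \eqref{eq:La}, and \eqref{eq:Lb} at $j=1$, become
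\[
y_{k,j+1}=\frac{qt-1}{q-t}\,y_{k,j},\qquad
y_{k,2}=\frac{q^{n-k}t^2-1}{t(q^{n-k}-1)}\,y_{k,1}.
\]
The two ratios differ, since
\[
(q^{n-k}t^2-1)(q-t)-t(q^{n-k}-1)(qt-1)=q(1-t^2)(q^{n-k-1}t-1)\ne0.
\]
Hence $y_{k,1}=0$, and so $y_{k,j}=0$ for $0\le j\le c$. Downward induction on $k$ ends the proof.
\end{proof}

For $q\ne t$ the factor of $\mathcal Z/X(0)$ belonging to $v_1$ therefore depends, up to a constant, only on the three grid parameters $A,B,C$, however large $c$ is. Within this class of weights, the arbitrary sequence of variables in \eqref{eq:Kamioka} exists only at $q=t$.

\appendix
\section{Proof of Lemma \ref{lem:theta}}\label{sec:app}

By continuity we may assume that $p\ne0$ and that the parameters are generic. The function $[x]$ is odd and entire, with simple zeros on $\Lambda=2\pi\sqrt{-1}\,\Z+(\log p)\Z$. For $\lambda\in\Lambda$ we have $[x+\lambda]=\pm e^{\delta(x+\lambda/2)}[x]$, where the sign and $\delta$ depend only on $\lambda$. It follows that $g(w)$ and $[\xi]^4F(\xi)$ are $\Lambda$-periodic. Also $g(-\eta-w)=g(w)$.

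Let $\Delta_m$ be the difference between \eqref{eq:theta} and the same sum with $x,x'$ exchanged. We prove $\Delta_m=0$ by induction, the case $m=0$ being trivial. The function $\Delta_m$ is symmetric in the $\xi_k$ and even in each of them, and $[\xi_1]^4\Delta_m$ is elliptic in $\xi_1$. The poles of $\Delta_m$ in $\xi_1$ are at most simple. By evenness and periodicity it suffices to examine four kinds of points.

(a) $2\xi_1\in\Lambda$. An even elliptic function has even order at such a point, and so has $[\xi_1]^4$. There is thus no simple pole.

(b) $\xi_1=\xi_l$. The symmetry in $\xi_1,\xi_l$ excludes a simple pole.

(c) $2\xi_1+\eta\in\Lambda$. Only the terms with $\sigma_1=1$ are singular. At this point $[\xi_1+\rho+\eta\pm x']$ equals $[\xi_1-\rho\pm x']$ times a factor independent of $x'$. So the residue of $F(\xi_1)$ is symmetric in $x,x'$. Moreover $g(\xi_1+\xi_k)=g(\xi_1-\xi_k)$. The residue of $\Delta_m$ is hence a multiple of $\Delta_{m-1}=0$.

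(d) $\xi_1+\xi_l+\eta=0$. Only the terms with $\sigma_1=\sigma_l=1$ are singular. The numerator of $F(\xi_1)F(\xi_l)$ becomes
\[
[\xi_1-\rho\pm x][\xi_l-\rho\pm x'][\xi_l-\rho\pm x][\xi_1-\rho\pm x'],
\]
which is symmetric in $x,x'$. For $k\ne1,l$ we have
\[
g(\xi_1+\sigma_k\xi_k)\,g(\xi_l+\sigma_k\xi_k)=g(\xi_1+\xi_k)\,g(\xi_1-\xi_k),
\]
independently of $\sigma_k$. The residue is hence a multiple of $\Delta_{m-2}=0$.

Thus $\Delta_m$ is entire in $\xi_1$. The elliptic function $[\xi_1]^4\Delta_m$ is then constant, and it vanishes at $\xi_1=0$. Therefore $\Delta_m=0$. \qed

\end{document}
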